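\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\me}{\mathrm{e}}

\title{A polynomial gain for spherical codes of small angle\\ in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A(d,\theta)$ be the largest number of unit vectors in $\bR^d$ with pairwise angles at least $\theta$, and let $s_d(\theta)$ be the normalised measure of a cap of angular radius $\theta$. We prove that
$$
A(d,\theta)\ge \frac{c}{\theta^{4}\log d}\cdot s_d(\theta)^{-1}
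\qquad\text{for}\qquad 2\sqrt{\frac{\log d}{d}}\le\theta\le d^{-1/4},
$$
where $c>0$ is absolute. For $\theta=d^{-a}$ with $1/4<a<1/2$, this exceeds the covering bound by a factor of order $d^{4a}/\log d$, whereas hard-core and nibble methods gain at most order $d\log d$. The code comes from the points of a random lattice in a thin shell, after one step in which close points repel each other. The result does not cover fixed angles, and so does not improve the bound on the kissing number.
\end{abstract}

\section{Introduction}

How many non-overlapping unit balls in $\bR^d$ can touch a central ball? If the central ball also has radius one, the answer is the \emph{kissing number} $K(d)$. In general, this is a question about spherical codes. Write $A(d,\theta)$ for the maximum size of a set of unit vectors in $\bR^d$ in which all pairwise angles are at least $\theta$. For a central ball of radius $T$ the answer is $A(d,\theta_T)$, where $\sin(\theta_T/2)=1/(T+1)$. In particular, $K(d)=A(d,\pi/3)$.

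For acute angles, the exponential order of $A(d,\theta)$ is unknown. The classical upper bound is that of Kabatiansky and Levenshtein~\cite{KL}. For recent progress on the linear programming method and its limits, see Salmon~\cite{Salmon} and Zubrilina~\cite{Zub}.

Lower bounds are measured against the \emph{covering bound} of Chabauty, Shannon and Wyner,
\begin{equation}\label{eq:cov}
A(d,\theta)\ge s_d(\theta)^{-1},
\end{equation}
where $s_d(\theta)$ is the fraction of the sphere lying in a cap of angular radius $\theta$. For fixed $\theta$, Jenssen, Joos and Perkins~\cite{JJP} gained a factor of order $d$ over~\eqref{eq:cov} by analysing the hard cap model. Gil Fern\'andez, Kim, Liu and Pikhurko~\cite{GKLP} increased the constant. Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} then reached $(1/2-o(1))\,d\log d$ by a nibble argument.

In Euclidean space, lattices do better. Klartag~\cite{Kl} gained a factor of order $d^2$ over Minkowski's density $2^{-d}$, and a further factor $\log\log d$ was obtained in~\cite{AGZ,GGS}. A packing of $\bR^d$ can be transferred to the sphere (see, for example,~\cite{CZ}). Relative to~\eqref{eq:cov}, however, the transfer loses $\cos^{d}(\theta/2)\approx\me^{-d\theta^2/8}$, up to polynomial factors. It therefore gives nothing once $\theta$ is much larger than $\sqrt{(\log d)/d}$.

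We show that a polynomial gain survives far beyond that point.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $d_0$ such that, whenever $d\ge d_0$ and $2\sqrt{(\log d)/d}\le\theta\le d^{-1/4}$,
$$
A(d,\theta)\ge \frac{c}{\theta^4\log d}\cdot s_d(\theta)^{-1}.
$$
\end{theorem}

The gain is of larger order than $d\log d$ as soon as $\theta=o\big(d^{-1/4}(\log d)^{-1/2}\big)$. Substituting $\theta=\theta_T$ gives the following.

\begin{corollary}
For large $d$ and $3d^{1/4}\le T\le\frac12\sqrt{d/\log d}$, a ball of radius $T$ in $\bR^d$ can be touched by $\Omega(T^4/\log d)\cdot s_d(\theta_T)^{-1}$ non-overlapping unit balls.
\end{corollary}

This falls short of the central problems in the area. Theorem~\ref{thm:main} says nothing about $K(d)$ or any other fixed angle, and it does not change the leading exponential order in~\eqref{eq:cov}.

\medskip

The idea of removing many short lattice vectors by a small deformation is due to Klartag~\cite{Kl}. His deformation is linear and acts on polynomially many short vectors. Our lattice has to be so dense that it has roughly $\me^{d\theta^2/8}$ short vectors, which is too many for a linear map. However, only polynomially many of them lead from a given point of a thin spherical shell to another point of that shell. We move each point away from just these neighbours.

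The difficulty is that a push which separates one pair also disturbs all other pairs at that point. Here the lattice helps. Two close points see almost the same short vectors, so they receive almost the same pushes, and the disturbances nearly cancel (Lemma~\ref{lem:cancel}). To control what remains, we compare short lattice vectors with a Poisson process, following the method of Rogers~\cite{Ro} and Schmidt~\cite{Sc}.

\section{Notation}

Throughout, $d$ is large and $\theta$ is as in Theorem~\ref{thm:main}. Put
$$
L:=\log d,\qquad R:=\frac1{2\sin(\theta/2)},\qquad B:=\frac d{R^2},\qquad G:=\frac{\eps R^4}{L},
$$
where $\eps\in(0,1)$ is a small absolute constant chosen in Section~\ref{sec:proof}. Then
\begin{equation}\label{eq:par}
\sqrt d\le R^2\le d/L,\qquad L\le B\le\sqrt d,\qquad G\le d^2.
\end{equation}
The letters $c$ and $C$ denote positive absolute constants which may change from line to line. They do not depend on $\eps$, but the threshold for $d$ may.

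We work on the sphere of radius $R$, where angle $\theta$ corresponds to distance $1$. For $x\ne0$, let $\bar x:=Rx/|x|$, and let $P_x$ be the orthogonal projection onto $x^\perp$. Write $\omega_d$ for the volume of the unit ball. Define the shells
$$
\Omega_t:=\big\{x\in\bR^d:\ \big||x|^2-R^2\big|\le t/B\big\},\qquad \Omega:=\Omega_{1/2}.
$$
Both $\Omega$ and $\Omega_3$ have volume of order $\omega_dR^d$. Finally, define $\rho$ by
\begin{equation}\label{eq:rho}
\rho\,\vol(\Omega)=G\cdot s_d(\theta)^{-1}.
\end{equation}

\section{Random lattices in a thin shell}

\subsection{The shell}

\begin{lemma}\label{lem:shell}
There is an absolute constant $C_0\ge1$ for which the following hold.
\begin{itemize}
\item[$(\mathrm i)$] If $x,y\in\Omega_3$ and $\min\{|x-y|,|\bar x-\bar y|\}\le2$, then $\big||x-y|^2-|\bar x-\bar y|^2\big|\le C_0/d$.
\item[$(\mathrm{ii})$] For $x\in\Omega$ and $|\lambda|<d$,
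$$
\rho\,\vol\{y\in\Omega_3:\ |\bar x-\bar y|^2\le1+\lambda/d\}\le
\begin{cases}CG\me^{\lambda/2}&\text{if }\lambda\ge0,\\ CG\me^{\lambda/4}&\text{if }\lambda\le0.\end{cases}
$$
\item[$(\mathrm{iii})$] $\rho\,\omega_d\le\me^{4B}$.
\end{itemize}
\end{lemma}

\begin{proof}
Points of $\Omega_3$ have norm $R(1+O(1/d))$. Since $R^2\le d$, part (i) follows from
$$
|x-y|^2=(|x|-|y|)^2+\frac{|x||y|}{R^2}\,|\bar x-\bar y|^2.
$$

Let $\sigma(r)$ be the fraction of the sphere of radius $R$ lying within distance $r$ of one of its points. Then $\sigma(1)=s_d(\theta)$ and
$$
\sigma'(r)=\kappa_dR^{1-d}\,r^{d-2}\Big(1-\frac{r^2}{4R^2}\Big)^{(d-3)/2},
$$
where $\kappa_d\ge1/2$ is the ratio of the areas of the unit spheres in $\bR^{d-1}$ and $\bR^d$. The function $\sigma'(r)/r^{d-2}$ is decreasing, so $\sigma(r)\le r^{d-1}\sigma(1)$ for $r\ge1$. The function $\sigma'(r)/r^{d/2-1}$ is increasing on $(0,1]$, so $\sigma(r)\le r^{d/2}\sigma(1)$ for $r\le1$. Together with~\eqref{eq:rho}, this gives (ii).

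The same formula gives $\sigma(1)\ge R^{1-d}\me^{-B/4}/(2d)$. Hence $\rho\,\omega_d\le CGd\,\me^{B/4}/R\le\me^{4B}$ by~\eqref{eq:par}.
\end{proof}

Consider the two balls
$$
S:=\{v:|v|^2\le1+3C_0/d\}\ \subseteq\ S^+:=\{v:|v|^2\le1.001\}.
$$
By Lemma~\ref{lem:shell}~(iii),
\begin{equation}\label{eq:SS}
\rho\,\vol(S)\le\me^{5B},\qquad \rho\,\vol(S^+)\le\me^{d/1000}.
\end{equation}

\subsection{Comparison with a Poisson process}

Let $\Lambda$ be a lattice of covolume $1/\rho$, drawn from the $\mathrm{SL}_d(\bR)$-invariant probability measure. We use the mean value theorem of Siegel, Rogers and Schmidt~\cite{Si,Ro,Sc} in the following form. For $1\le k\le d-1$ and every integrable Borel function $f$ on $(\bR^d)^k$,
\begin{equation}\label{eq:mv}
\bE\sum_{\substack{v_1,\dots,v_k\in\Lambda\\ \text{linearly independent}}}f(v_1,\dots,v_k)=\rho^k\int f.
\end{equation}

We first show that short vectors rarely satisfy a linear relation with few terms. Let $T_k$ be the number of tuples $(v_0,\dots,v_k)$ of non-zero vectors of $\Lambda$ such that $v_0\in S^+$, $v_1,\dots,v_k\in S$, no two entries are equal up to sign, and the span has dimension exactly $k$.

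\begin{lemma}\label{lem:rel}
If $1\le k\le R^2/1000$, then $\bE[T_k]\le\me^{-d/12}$.
\end{lemma}

\begin{proof}
Each tuple satisfies a relation $\sum_la_lv_l=0$ with $a\in\bZ^{k+1}$ primitive. Fix $a$ and an index $i$ with $a_i\ne0$. Let $Q$ be a $(k+1)\times k$ matrix whose columns are a basis of $\bZ^{k+1}\cap a^\perp$. The solutions of the relation in $\Lambda^{k+1}$ are the images under $Q$ of the elements of $\Lambda^k$. Those of rank $k$ come from the linearly independent $k$-tuples. Deleting row $i$ of $Q$ leaves a matrix of determinant $\pm a_i$.

Thus, by~\eqref{eq:mv} and~\eqref{eq:SS}, the expected number of tuples with relation $a$ is at most
$$
|a_i|^{-d}\,\me^{d/1000+5Bk}\,p_{a,i}\le|a_i|^{-d}\,\me^{0.006d}\,p_{a,i}.
$$
Here $p_{a,i}$ is the probability that $a_i^{-1}\sum_{l\ne i}a_ly_l$ lies in the ball prescribed for $v_i$, when the $y_l$ are independent and uniform in their prescribed balls.

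For $H\ge2$, at most $(2H+1)^{k+1}\le H^{3k+3}$ vectors $a$ have $\max_l|a_l|=H$. For these, choose $i$ attaining the maximum. Their total contribution is at most
$$
\me^{0.006d}\sum_{H\ge2}H^{3k+3-d}\le\me^{0.006d}\,2^{-d/2}.
$$

Now suppose that $a\in\{0,\pm1\}^{k+1}$. Then $a$ has at least three non-zero entries. Choose $i\ge1$ in its support. Among the remaining terms there is one, $y$, that is uniform in $S$, and another, $y'$, that is uniform in $S$ or $S^+$. The density of $y+y'$ is even and log-concave. By Anderson's inequality~\cite{An}, translating such a density cannot increase the mass of a centred ball. So $p_{a,i}$ is at most the probability that $y+y'\in S$.

Let $r$ be the radius of $S$. The probability that $|y'|<0.9r$ is at most $0.9^d$. If $|y'|\ge0.9r$, then $S\cap(S-y')$ lies in a ball of radius $r\sqrt{1-0.45^2}<0.9r$. Hence $p_{a,i}\le2\cdot0.9^d$. There are at most $3^{k+1}=\me^{o(d)}$ such vectors $a$, and the lemma follows.
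\end{proof}

Fix a Borel set $S'\subseteq S\setminus\{0\}$ containing exactly one vector from each pair $\pm v$. Let $\Pi$ be a Poisson process of intensity $\rho$ on $S'$.

\begin{lemma}\label{lem:poisson}
Let $U\subseteq S^+\setminus\{0\}$ and $g:U\times S\to[-d,d]$ be Borel, and let $j\le R^2/2000$ be a positive even integer. For $u\in U$, put
$$
Z(u):=\sum_{v\in(\Lambda\cap S)\setminus\{0,\pm u\}}g(u,v),\qquad
\widetilde Z(u):=\sum_{v\in\Pi}\big(g(u,v)+g(u,-v)\big).
$$
Then
$$
\bE\,\#\{u\in\Lambda\cap U:\ |Z(u)|\ge1\}\le\rho\int_U\bE\big[\widetilde Z(u)^j\big]\dd u+\me^{-d/20}.
$$
\end{lemma}

\begin{proof}
Let $\zeta_u(v):=g(u,v)+g(u,-v)$. Expanding over the set partitions $\pi=\{\pi_1,\dots,\pi_m\}$ of $\{1,\dots,j\}$ gives
$$
Z(u)^j=\sum_\pi\ \sum_{\substack{v_1,\dots,v_m\in(\Lambda\cap S')\setminus\{\pm u\}\\\text{distinct}}}\ \prod_{i=1}^m\zeta_u(v_i)^{|\pi_i|}.
$$
Let $Z^*(u)$ be the part of this sum in which $u,v_1,\dots,v_m$ are linearly independent. By~\eqref{eq:mv} and the moment formula for Poisson sums,
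\begin{equation}\label{eq:star}
\bE\sum_{u\in\Lambda\cap U}Z^*(u)=\rho\int_U\bE\big[\widetilde Z(u)^j\big]\dd u.
\end{equation}

Call $u$ \emph{degenerate} if it forms a linearly dependent family with some set $W\subseteq(\Lambda\cap S')\setminus\{\pm u\}$ of size at most $j$. For all other $u$ we have $Z^*(u)=Z(u)^j$.

Suppose that $u$ is degenerate and that $u,v_1,\dots,v_m$ are independent, where $0\le m\le j$. Append the elements of $W$ not already present, one at a time, until the family first becomes dependent. The result is a tuple counted by $T_k$ for some $k\le2j$, and it begins with $u,v_1,\dots,v_m$. So, for each $m$, there are at most $T:=\sum_{k\le2j}T_k$ such initial tuples.

Taking $m=0$ shows that at most $T$ vectors are degenerate. There are at most $j^j$ partitions, and each product has absolute value at most $(2d)^j$. Therefore
$$
\#\{u\in\Lambda\cap U:|Z(u)|\ge1\}\le\sum_{u\in\Lambda\cap U}Z^*(u)+\big(1+(2dj)^j\big)T.
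$$
Now $(2dj)^j\le\me^{2jL}\le\me^{2jB}\le\me^{d/1000}$. Apply~\eqref{eq:star} and Lemma~\ref{lem:rel}.
\end{proof}

\section{Spherical codes of small angle}

\subsection{The displacement}

Define
$$
h(v):=\min\Big\{30L,\ \max\{0,\ 3C_0+d(1-|v|^2)\}\Big\},\qquad
\psi(z):=\min\Big\{1,\ \max\{0,\ 2-|z|\}\Big\}.
$$
The function $h$ vanishes outside $S$, and it measures how much $v$ needs to be lengthened. For $x\in\Omega$, put
$$
w(x,v):=h(v)\,\psi\big(B(|x+v|^2-|x|^2)\big),\qquad W_x:=\{v:w(x,v)>0\}.
$$
Thus $w(x,v)=h(v)$ whenever $x+v\in\Omega$. If $v\in W_x$, then $x+v\in\Omega_3$ and $|\langle x,v\rangle|\le1$. The point $\bar x$ will be moved by the tangent vector
$$
F(x):=-\frac1d\sum_{v\in\Lambda}w(x,v)\,P_xv.
$$

The weight $w(x,\cdot)$ is invariant under orthogonal maps fixing $x$, so
\begin{equation}\label{eq:mean0}
\int w(x,v)\,P_xv\dd v=0.
\end{equation}
For $0<t\le30L$, parts (i) and (ii) of Lemma~\ref{lem:shell} give $\rho\,\vol\{v\in W_x:h(v)\ge t\}\le CG\me^{-t/4}$. Hence
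\begin{equation}\label{eq:h2}
\rho\int_{W_x}h(v)^2\dd v\le CG.
\end{equation}

\begin{lemma}\label{lem:force}
There is an absolute constant $C_1$ such that, for every $x\in\Omega$, the probability that $|F(x)|>\Phi:=C_1\sqrt G/d$ is at most $1/4$.
\end{lemma}

\begin{proof}
Expand $d^2|F(x)|^2$ as a sum over pairs of non-zero vectors $v,v'\in\Lambda\cap S$. By~\eqref{eq:mv} and~\eqref{eq:mean0}, the linearly independent pairs contribute $0$ in expectation. By~\eqref{eq:h2}, the pairs with $v'=\pm v$ contribute at most $CG$. The other parallel pairs contribute at most $CL^2\,\bE[T_1]=o(1)$. The lemma follows from Markov's inequality.
\end{proof}

\subsection{Local analysis of a pair}

Fix $x,y\in\Omega$ with $r:=|\bar x-\bar y|\le2$. As $F(x)\perp x$ and $F(y)\perp y$, we have
\begin{equation}\label{eq:D}
\langle\bar x-\bar y,\ F(x)-F(y)\rangle=\frac1d\sum_{v\in\Lambda}\xi_{x,y}(v),
\end{equation}
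where
$$
\xi_{x,y}(v):=w(x,v)\langle a,v\rangle+w(y,v)\langle b,v\rangle,\qquad a:=P_x\bar y,\quad b:=P_y\bar x.
$$
Note that
\begin{equation}\label{eq:ab}
|a|^2=|b|^2=r^2\Big(1-\frac{r^2}{4R^2}\Big),\qquad a+b=\frac{r^2}{2R^2}(\bar x+\bar y).
\end{equation}

The terms $v=\pm(y-x)$ in~\eqref{eq:D} push the two points apart.

\begin{lemma}\label{lem:own}
If $r^2\ge0.9$ and $u:=y-x$, then $\xi_{x,y}(u)+\xi_{x,y}(-u)\ge h(u)$.
\end{lemma}

\begin{proof}
We have $w(x,u)=h(u)$. Also $w(y,u)=0$, because $|y+u|^2-|y|^2=|y|^2-|x|^2+2|u|^2>1>2/B$. By~\eqref{eq:ab}, $\langle a,u\rangle=(|y|/R)|a|^2\ge1/2$. So $\xi_{x,y}(u)\ge h(u)/2$. Exchanging $x$ and $y$ gives the same bound for $\xi_{x,y}(-u)$.
\end{proof}

For a typical $v\in W_x$, the inner product $\langle a,v\rangle$ has order $d^{-1/2}$. The next lemma shows that the two terms of $\xi_{x,y}(v)$ cancel down to order $R^{-2}$. This is the source of the gain.

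\begin{lemma}\label{lem:cancel}
For $v\in W_x$,
$$
|\xi_{x,y}(v)|\le\frac{C\,h(v)}{R^2}\big(1+d\langle a,v\rangle^2\big).
$$
For $v\in W_y$, the same bound holds with $b$ in place of $a$.
\end{lemma}

\begin{proof}
By symmetry, we may assume that $v\in W_x$. Write
$$
\xi_{x,y}(v)=\big(w(x,v)-w(y,v)\big)\langle a,v\rangle+w(y,v)\langle a+b,v\rangle.
$$
Both $\langle\bar x,v\rangle$ and $\langle\bar y,v\rangle$ are $O(1)$. By~\eqref{eq:ab}, the second term is therefore $O(h(v)/R^2)$.

For the first term, note that $2\langle y-x,x\rangle=|y|^2-|x|^2-|y-x|^2=O(1)$. Hence $y-x=(|y|/R)\,a+O(R^{-2})\,x$. Since $\psi$ is $1$-Lipschitz,
$$
|w(x,v)-w(y,v)|\le2B\,h(v)\,|\langle y-x,v\rangle|\le CB\,h(v)\big(|\langle a,v\rangle|+R^{-2}\big).
$$
Finally, $B\langle a,v\rangle^2=R^{-2}d\langle a,v\rangle^2$. Also $B\le\sqrt d$ gives $BR^{-2}|\langle a,v\rangle|\le R^{-2}(1+d\langle a,v\rangle^2)$.
\end{proof}

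\begin{lemma}\label{lem:moment}
Let $Y:=\sum_{v\in\Pi}\big(\xi_{x,y}(v)+\xi_{x,y}(-v)\big)$. For every even $j$ with $2\le j\le R^2$,
$$
\bE[Y^j]\le\big(C\sqrt{\eps j/L}\,\big)^j.
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:mean0}, $\bE[Y]=0$. Let $v$ be uniform in $W_x$, and condition on $|v|$ and $\langle x,v\rangle$. Then $P_xv$ is uniform on a sphere of radius at most $2$ in $x^\perp$. So the conditional expectation of $(1+d\langle a,v\rangle^2)^m$ is at most $m!\,C^m$. The same holds for $W_y$ and $b$.

The function $\xi_{x,y}$ vanishes outside $W_x\cup W_y$, and $h\le30L$. Thus Lemma~\ref{lem:cancel} and~\eqref{eq:h2} give, for every integer $m\ge2$,
$$
\rho\int_{S'}\big|\xi_{x,y}(v)+\xi_{x,y}(-v)\big|^m\dd v\le m!\,\frac{CG}{R^4}\Big(\frac{CL}{R^2}\Big)^{m-2}.
$$
The exponential formula for Poisson sums now yields
$$
\bE\big[\me^{\tau Y}\big]\le\exp\big(CG\tau^2/R^4\big)\qquad\text{for }|\tau|\le cR^2/L.
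$$
The value $\tau=R^2\sqrt{j/G}$ lies in this range, since $G/j\ge\eps\sqrt d/L$. Using $Y^j\le(j/\tau)^j(\me^{\tau Y}+\me^{-\tau Y})$, we obtain $\bE[Y^j]\le(C\sqrt{jG}/R^2)^j$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Given $\Lambda$, choose $t$ uniformly from $\bR^d/\Lambda$, and let $X:=(\Lambda+t)\cap\Omega$. For every non-negative measurable $f$,
\begin{equation}\label{eq:unfold}
\bE\sum_{x\in X}f(x,\Lambda)=\rho\int_\Omega\bE\big[f(x,\Lambda)\big]\dd x.
\end{equation}

Set $M:=\lfloor R^2/10^4\rfloor$. For $x,y\in\Omega$, define
$$
\lambda(x,y):=d\big(|\bar x-\bar y|^2-1\big),\qquad m(x,y):=\max\{1,\lceil\lambda(x,y)\rceil\}.
$$
When $\lambda(x,y)\le M$, also define
$$
Z(x,y):=\sum_{v\in(\Lambda\cap S)\setminus\{0,\pm(y-x)\}}\xi_{x,y}(v).
$$
Call $x\in\Omega$ \emph{good} if it has the following three properties.
\begin{itemize}
\item[(a)] $|F(x)|\le\Phi$.
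\item[(b)] Every $y\in(x+\Lambda)\cap\Omega$ other than $x$ has $\lambda(x,y)\ge-20L$.
\item[(c)] Every such $y$ with $\lambda(x,y)\le M$ has $|Z(x,y)|<m(x,y)/8$.
\end{itemize}

\begin{claim}\label{cl:good}
If $\eps$ is small enough, then each $x\in\Omega$ is good with probability at least $1/2$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lem:force}, property (a) fails with probability at most $1/4$. By~\eqref{eq:mv} and Lemma~\ref{lem:shell}~(ii), property (b) fails with probability at most $CG\me^{-5L}=o(1)$.

For (c), fix an integer $m$ with $1\le m\le M$, and let
$$
U_m:=\{u\ne0:\ x+u\in\Omega,\ m(x,x+u)=m\}.
$$
By Lemma~\ref{lem:shell}, $U_m\subseteq S^+$ and $\rho\,\vol(U_m)\le CG\me^{m/2}$. We apply Lemma~\ref{lem:poisson} to $U_m$ with
$$
g(u,v):=\frac8m\,\xi_{x,x+u}(v),\qquad j:=2m+2\lceil2L\rceil.
$$
This is allowed, because $|g|=O(L)$ and $j\le R^2/2000$. Since $j\le8m^2L$, Lemma~\ref{lem:moment} gives
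$$
\bE\big[\widetilde Z(u)^j\big]\le\Big(\frac Cm\sqrt{\frac{\eps j}L}\Big)^j\le\me^{-j},
$$
provided that $\eps$ is a small enough absolute constant. Summing over $m$, the probability that (c) fails is at most
$$
\sum_{m=1}^M\Big(CG\,\me^{m/2-2m-4L}+\me^{-d/20}\Big)=o(1).\qedhere
$$
\end{proof}

For a good point $x$, let $p(x):=\bar x+F(x)$. We have $\Phi^2=C_1^2\eps R^4/(d^2L)\le1/B$ and $F(x)\perp x$. Hence $p(x)\in\Omega_3$.

\begin{claim}\label{cl:sep}
If $x,y\in X$ are distinct and good, then $|p(x)-p(y)|^2\ge1+C_0/d$.
\end{claim}

\begin{proof}[Proof of claim]
Write $\lambda:=\lambda(x,y)$ and $u:=y-x$.

Suppose first that $\lambda>M$. Since $d\Phi=O(R^2/\sqrt L)=o(M)$, property (a) gives
$$
|p(x)-p(y)|\ge1+\frac M{3d}-2\Phi\ge1+\frac M{4d},
$$
which is enough.

Otherwise, (b) gives $-20L\le\lambda\le M$. Expand the square and drop the term $|F(x)-F(y)|^2$. By~\eqref{eq:D} and Lemma~\ref{lem:own},
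$$
d\big(|p(x)-p(y)|^2-1\big)\ge\lambda+2h(u)+2Z(x,y).
$$
Let $\mu:=\max\{\lambda,2C_0\}$. Lemma~\ref{lem:shell}~(i) shows that $h(u)\ge\min\{30L,\,2C_0-\lambda\}$. As $h\ge0$ and $\lambda\ge-20L$, it follows that $\lambda+2h(u)\ge\mu$. By (c), $2|Z(x,y)|\le m(x,y)/4\le\mu/2$. So the right-hand side is at least $\mu/2\ge C_0$.
\end{proof}

Project the points $p(x)$, for good $x\in X$, radially onto the sphere of radius $R$. By Claim~\ref{cl:sep} and Lemma~\ref{lem:shell}~(i), the images are at pairwise distance at least $1$. After rescaling, they form a spherical code of angle $\theta$.

By~\eqref{eq:rho}, \eqref{eq:unfold} and Claim~\ref{cl:good}, the expected size of this code is at least $G/(2s_d(\theta))$. Since $R\ge1/\theta$, we conclude that
$$
A(d,\theta)\ge\frac{\eps}{2\,\theta^4\log d}\cdot s_d(\theta)^{-1}.
$$
This proves Theorem~\ref{thm:main}.\qed

\end{document}
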